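\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks, citecolor=red, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A Roth-type theorem for quadratic forms in $8$ variables]
{A short proof of a Roth-type theorem for quadratic forms in $8$ prime variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an indefinite integral quadratic form in $8$ variables which is
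invariant under translations, has rank at least $5$, and has an invertible
off-diagonal $4\times4$ block. We show that, for some $\kappa=\kappa(Q)>0$ and all
large $X$, every subset of $\{1,\dots,X\}$ with at least
$X\exp(-\kappa(\log X)^{1/4})$ elements contains a solution of $Q=0$ in distinct
integers. This implies the recent theorem of Pei, Tan, Zhang and Zhao on dense
sets of primes, with a stronger bound and weaker hypotheses. The proof uses no
representation theory, no sieve and no property of the primes.
\end{abstract}

\maketitle

\section{Introduction}

Write $[X]$ for the set of positive integers up to $X$. By Roth's theorem
\cite{Roth}, a subset of $[X]$ without nontrivial three-term progressions has
density $O((\log\log X)^{-1})$, and Green \cite{Green2005} found such progressions
in every set of primes of positive relative density.

Similar questions have been studied for nonlinear equations. Diagonal equations
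were treated by Browning and Prendiville \cite{BP} in the integers and by Chow
\cite{Chow} in the primes. For general translation invariant quadratic forms in
dense sets of integers, see Keil \cite{Keil,Keilrefine} and Zhao \cite{Zhao2019}.
When the off-diagonal rank is at least $5$, which requires $10$ variables, Keil
\cite{Keilrefine} saved a power of $\log X$ in the density, and Zhao
\cite{Zhao2022} proved a theorem for dense sets of primes.

Our subject is the case of $8$ variables. For $\x=(x,y)\in\Z^4\times\Z^4$, let
\[
Q(\x)=x^Tax+x^Tby+y^Tcy=\tfrac12\,\x^TM\x,\qquad
M=\begin{pmatrix}2a&b\\ b^T&2c\end{pmatrix},
\]
where $a,b,c$ are integral $4\times4$ matrices and $a,c$ are symmetric. The form is
\emph{translation invariant} if $M\mathbf 1=\mathbf 0$, where
$\mathbf 1=(1,\dots,1)^T$. After work of Liu \cite{Liu} in $10$ variables and Zhao
\cite{Zhao2016} in $9$, Green \cite{Green} counted the prime zeros of a generic form
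in $8$ variables by means of the Weil representation. His hypothesis excludes
translation invariant forms, and Pei, Tan, Zhang and Zhao \cite{PTZZ} relaxed it as
follows.

\begin{definition}[\cite{PTZZ}]
The form $Q$ is pan-generic if $\det ab\ne0$ and the matrix
$\Delta=4b^{-1}ab^{-T}c-I_4$ has four distinct eigenvalues.
\end{definition}

\begin{theorem}[Theorem 1.5 in \cite{PTZZ}]\label{primes}
There is an absolute constant $\gamma>0$ with the following property. Let $Q$ be
pan-generic, translation invariant and indefinite, let $X\ge3$, and let
$\A\subseteq[X]$ be a set of primes. If $Q(p_1,\dots,p_8)=0$ has no solution in
pairwise distinct $p_1,\dots,p_8\in\A$, then
\[
\frac{|\A|}{X/\log X}\ll_Q(\log\log X)^{-\gamma}.
\]
\end{theorem}

The proof in \cite{PTZZ} extends Green's study of subgroups of
$\operatorname{Sp}_8(\Z/q\Z)$ acting in the Weil representation. It also needs sieve
estimates from \cite{Zhao2022}, the Siegel--Walfisz theorem and the $W$-trick. We
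dispense with all of these, and prove more.

\begin{theorem}\label{main}
Let $Q$ be translation invariant and indefinite, and suppose that
\begin{equation}\label{hyp}
\det b\ne0\qquad\text{and}\qquad\rank M\ge5.
\end{equation}
There is $\kappa=\kappa(Q)>0$ such that the following holds. If $\A\subseteq[X]$ and
$Q(x_1,\dots,x_8)=0$ has no solution in pairwise distinct $x_1,\dots,x_8\in\A$, then
\[
|\A|\ll_Q X\exp\big(-\kappa(\log X)^{1/4}\big).
\]
\end{theorem}

This saves more than any power of $\log X$, so the primes need no separate
treatment.

Theorem \ref{main} rests on two estimates from the circle method, for which we now
set up notation. From here on \eqref{hyp} is assumed, and implied constants depend
at most on $Q$. Let $N\ge2$ be an integer. For $f:[N]\to\C$ write
$f^{\otimes k}(z)=f(z_1)\cdots f(z_k)$, and with $e(t)=e^{2\pi it}$ and
$\T=\mathbb R/\Z$ put
\begin{equation}\label{defS}
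S_f(\theta)=\sum_{\x\in[N]^8}f^{\otimes8}(\x)e(\theta Q(\x)),\qquad
\nu(f)=\sum_{\substack{\x\in[N]^8\\ Q(\x)=0}}f^{\otimes8}(\x)
=\int_\T S_f(\theta)\,d\theta.
\end{equation}
Set $L=N\sum_{i,j}|M_{ij}|$, so that $N\le L\ll N$. Dirichlet's approximation
theorem lets us write each $\theta\in\T$ as
\begin{equation}\label{dirichlet}
\theta=\frac rq+\beta,\qquad(r,q)=1,\qquad1\le q\le4L,\qquad|\beta|\le\frac1{4qL}.
\end{equation}
We always take the representation with the least $q$, and define the \emph{height}
\[
H(\theta)=q(1+N^2|\beta|).
\]
Note that $1\le H(\theta)\ll N$. For $R\ge2$, the major and minor arcs are
\[
\mathfrak M=\{\theta\in\T:H(\theta)\le R\},\qquad
\mathfrak m=\{\theta\in\T:H(\theta)>R\}.
\]

\begin{proposition}[Minor arcs]\label{minor}
For every $f:[N]\to\C$ and $R\ge2$,
\[
\int_{\mathfrak m}|S_f(\theta)|\,d\theta\ll\|f\|_\infty^8\,N^6R^{-1/2}(\log N)^{1/2}.
\]
\end{proposition}

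\begin{proposition}[Major arcs]\label{major}
Let $2\le R\le N^{1/4}$ and $0<\varepsilon\le1$. Suppose that $f:[N]\to[0,\infty)$
has mean $1$, and has mean at most $1+\varepsilon$ on every arithmetic progression
in $[N]$ with at least $N/R^4$ terms. Then
\[
\int_{\mathfrak M}|S_f(\theta)-S_1(\theta)|\,d\theta
\ll N^6\big(\varepsilon^{1/2}\log R+R^{-1}\big).
\]
\end{proposition}

Proposition \ref{minor} takes the place of the Weil representation. Splitting the
variables as $4+4$ saves $H^{-2}$ pointwise. The points of height about $H$ occupy
a set of measure about $H^2N^{-2}$, so this just fails to suffice. We split the
variables as $3+5$ instead. The pointwise saving drops to $H^{-3/2}$, but two
variables are left over, and their mean square over the \emph{whole} circle saves a
further $H^{-1}$, up to a logarithm. No saving is needed for any individual
denominator $q$. In particular, if $f$ is the von Mangoldt function and
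$R=(\log N)^{2A+17}$, we obtain the bound $O(N^6(\log N)^{-A})$ required on the
minor arcs for the asymptotic formula of \cite{Green}. On the major arcs we keep
the $4+4$ splitting, whose loss of $\log R$ turns out to be affordable.

Several ingredients are borrowed. Bilinear estimates like Lemma \ref{bilinear} are
standard in this subject \cite{Liu,Keil,Zhao2016,Green}. The way we evaluate the
mean square \eqref{meansquare} is due to Zhao \cite[Section 5]{Zhao2016}, and
Kowalska \cite{Kowalska} applied it to nonsingular forms in $8$ variables of
off-diagonal rank $3$. An unequal splitting, $2+5$ modulo $q$, is combined with
$U^3$ estimates in Pei's work \cite{Pei} on $7$ prime variables. That Zhao's mean
square suffices for every form satisfying \eqref{hyp} seems not to have been
noticed. The extremal progression of Section \ref{secproof} and the variance bound
\eqref{variance} are a version of the induction on scale of Lott, Magyar and
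Ponagandla \cite[Section 4.2]{LMP}. They used it for simplices in $\Z^d$, and they
too obtained a result in the primes as a corollary. A related choice of scale
occurs in the continuous setting in \cite{KOS}. Finally, Theorem \ref{primes} would
also follow from the far deeper bounds in Szemer\'edi's theorem announced in
\cite{OpenAI}, since a long progression contains an affine copy of any given
integer zero of $Q$. We make no use of that work.

Apart from Dirichlet's theorem, the only result we quote is the classical Lemma
\ref{classical} below.

\section{Counting integer solutions}

The next lemma follows from the Hardy--Littlewood asymptotic formula for
indefinite quadratic forms in at least five variables; see
\cite[Chapter 8]{Davenport} or \cite{HB}.

\begin{lemma}\label{classical}
Let $s\ge5$, and let $d_1,\dots,d_s$ be nonzero integers, not all of one sign. For
large $Y$, the equation $d_1z_1^2+\dots+d_sz_s^2=0$ has
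$\gg_{d_1,\dots,d_s}Y^{s-2}$ integer solutions with all $|z_i|\le Y$.
\end{lemma}

The following two counts are also standard, and we include their proofs.

\begin{lemma}\label{divisor}
For $Y\ge2$, the equation $h_1t_1+h_2t_2=0$ has $O(Y^2\log Y)$ integer solutions
with all $|h_i|,|t_i|\le Y$.
\end{lemma}

\begin{proof}
There are $O(Y^2)$ solutions with $h_1=h_2=0$. In any other solution
$(h_1,h_2)=d(m_1,m_2)$ and $(t_1,t_2)=d'(-m_2,m_1)$, with $m_1,m_2$ coprime,
$d,d'\in\Z$ and $d\ge1$. For $1\le m\le Y$ there are $O(m)$ pairs with
$\max(|m_1|,|m_2|)=m$, and each allows $O(Y^2/m^2)$ choices of $(d,d')$. Now sum
over $m$.
\end{proof}

\begin{lemma}\label{zeros}
Let $Q$ be as in Theorem \ref{main} and let $N$ be large. Then $\nu(1)\gg N^6$, and
only $O(N^{11/2}\log N)$ zeros of $Q$ in $[N]^8$ have two equal coordinates.
\end{lemma}

\begin{proof}
Choose linearly independent $\mathbf v_1,\dots,\mathbf v_8\in\Z^8$ with
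$\mathbf v_i^TM\mathbf v_j=0$ for $i\ne j$. Then
$Q(\sum z_i\mathbf v_i)=\sum Q(\mathbf v_i)z_i^2$. At least five of the coefficients
are nonzero, and both signs occur. Apply Lemma \ref{classical} with $Y$ a small
multiple of $N$, letting the variables with coefficient zero range freely over
$[-Y,Y]$. This gives $\gg N^6$ integer zeros of $Q$ in $[-N/3,N/3]^8$. Adding
$\lfloor N/2\rfloor\mathbf 1$ turns them into zeros in $[N]^8$.

The restriction of $Q$ to a hyperplane $x_i=x_j$ is a form in $7$ variables of rank
at least $5-2=3$. Some nonzero multiple of it therefore equals
$d_1z_1^2+\dots+d_7z_7^2$, where the $z_k$ are independent integral linear forms,
$d_k\in\Z$ and $d_1d_2d_3\ne0$. It is enough to count the zeros with all
$|z_k|\le Y$, for a suitable $Y\ll N$. Let $\rho(n)$ be the number of pairs
$(z_1,z_2)$ in this range with $d_1z_1^2+d_2z_2^2=n$. Lemma \ref{divisor}, with
$h_k=d_k(z_k-z_k')$ and $t_k=z_k+z_k'$, gives $\sum_n\rho(n)^2\ll N^2\log N$. For
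each of the $O(N^4)$ choices of $z_4,\dots,z_7$, Cauchy's inequality shows that the
number of zeros is
\[
\sum_{|z_3|\le Y}\rho(-d_3z_3^2-\dots-d_7z_7^2)
\ll N^{1/2}\Big(2\sum_n\rho(n)^2\Big)^{1/2}\ll N^{3/2}\log N.\qedhere
\]
\end{proof}

\section{Bilinear exponential sums}

For $T\ge1$, the set where $H(\theta)\le T$ has measure at most
\begin{equation}\label{measure}
\sum_{q\le T}q\cdot\frac{2T}{qN^2}\le\frac{2T^2}{N^2}.
\end{equation}
Dividing the range of $H$ dyadically, we deduce that
\begin{equation}\label{moments}
\int_{\mathfrak M}H(\theta)^{-2}\,d\theta\ll\frac{\log R}{N^2},\qquad
\int_{\mathfrak m}H(\theta)^{-3}\,d\theta\ll\frac1{RN^2}.
\end{equation}
Below, $\|F\|_2^2=\sum_u|F(u)|^2$, and $\|t\|$ is the distance from $t$ to the
nearest integer.

\begin{lemma}\label{bilinear}
Let $k\in\{3,4\}$, and let $F,G:\Z^k\to\C$ be supported in $[-L,L]^k$. For every
$\theta\in\T$,
\[
\Big|\sum_{u,v}F(u)G(v)e(\theta\,u\cdot v)\Big|
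\ll N^kH(\theta)^{-k/2}\|F\|_2\|G\|_2.
\]
\end{lemma}

\begin{proof}
The weight $w(n)=\max(0,2-|n|/L)$ is at least $1$ on $[-L,L]$, and
\[
\Phi(t):=\sum_nw(n)e(nt)=\frac1L\Big(\frac{\sin2\pi Lt}{\sin\pi t}\Big)^2
\ll\min\Big(L,\frac1{L\|t\|^2}\Big).
\]
By Cauchy's inequality, the square of the quantity to be estimated is at most
$\|F\|_2^2$ times
\begin{align*}
\sum_uw^{\otimes k}(u)\Big|\sum_vG(v)e(\theta\,u\cdot v)\Big|^2
&=\sum_{v,v'}G(v)\overline{G(v')}\prod_{i=1}^k\Phi\big((v_i-v_i')\theta\big)\\
&\le\|G\|_2^2\Big(\sum_{|h|\le2L}\Phi(h\theta)\Big)^k,
\end{align*}
where we used $2|G(v)G(v')|\le|G(v)|^2+|G(v')|^2$. It remains to show that the sum
over $h$ is $O(N^2/H(\theta))$.

Write $\theta$ as in \eqref{dirichlet}. In the range $|h|\le2L$ we have
$|h\beta|\le1/(2q)$, and each residue class modulo $q$ occurs $O(L/q)$ times. If
$q\nmid h$ then $\|h\theta\|\ge\frac12\|hr/q\|$, so these terms contribute
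\[
\ll\frac Lq\sum_{j\ge1}\frac{q^2}{Lj^2}\ll q\ll N.
\]
If $h=jq$ then $\|h\theta\|=|jq\beta|$. These terms contribute $O(L^2/q)$ trivially,
and when $\beta\ne0$ their contribution is also
\[
\ll L+\int_0^\infty\min\Big(L,\frac1{L(tq\beta)^2}\Big)dt\ll N+\frac1{q|\beta|}.
\]
Since $H(\theta)\ll N$, we conclude that
\[
\sum_{|h|\le2L}\Phi(h\theta)\ll N+\frac{N^2}{q\max(1,N^2|\beta|)}
\ll\frac{N^2}{H(\theta)}.\qedhere
\]
\end{proof}

\section{The contribution from the minor arcs}

\begin{proof}[Proof of Proposition \ref{minor}]
We may suppose that $\|f\|_\infty=1$. The last four columns of $M$ are linearly
independent because $\det b\ne0$. As $\rank M\ge5$, one of the first four columns
lies outside their span. After permuting the first four variables, which does not
change $S_f$ or $H$, we may assume that the last five columns are independent.
Write the matrix that they form as $\binom BC$, where $B$ is $3\times5$ and $C$ is
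a symmetric $5\times5$ matrix. For $\x=(u,z)\in\Z^3\times\Z^5$ we then have
\[
Q(u,z)=Q(u,0)+u\cdot Bz+Q(0,z),\qquad Q(0,z)=\tfrac12z^TCz.
\]
Three rows of $b$ form a submatrix of $B$, so $\rank B=3$. Also $\binom BC$ has
trivial kernel. Hence
\begin{equation}\label{kernel}
\dim\ker B=2,\qquad\text{and $C$ is injective on $\ker B$.}
\end{equation}

For $v\in\Z^3$ define
\[
G_\theta(v)=\sum_{\substack{z\in[N]^5\\ Bz=v}}f^{\otimes5}(z)e(\theta Q(0,z)).
\]
This function is supported in $[-L,L]^3$, and
\[
S_f(\theta)=\sum_{u\in[N]^3}\sum_v
f^{\otimes3}(u)e(\theta Q(u,0))\,G_\theta(v)\,e(\theta\,u\cdot v).
\]
Lemma \ref{bilinear} with $k=3$ yields
\begin{equation}\label{pointwise}
|S_f(\theta)|\ll N^{9/2}H(\theta)^{-3/2}\|G_\theta\|_2.
\end{equation}

We claim that
\begin{equation}\label{meansquare}
\int_\T\|G_\theta\|_2^2\,d\theta\ll N^5\log N.
\end{equation}
By orthogonality, the integral is at most the number of pairs $z,z'\in[N]^5$ with
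$Bz=Bz'$ and $z^TCz=z'^TCz'$. Such a pair is determined by $h=z-z'$ and $s=z+z'$,
which lie in $[-2N,2N]^5$ and satisfy
\[
Bh=0,\qquad(Ch)\cdot s=0.
\]
Fix a basis $m_1,m_2$ of the lattice $\Z^5\cap\ker B$. The first equation says that
$h=h_1m_1+h_2m_2$ with integers $h_1,h_2=O(N)$. The second becomes
\[
h_1t_1+h_2t_2=0,\qquad\text{where }t_i=(Cm_i)\cdot s=O(N).
\]
By Lemma \ref{divisor}, there are $O(N^2\log N)$ possibilities for
$(h_1,h_2,t_1,t_2)$. The vectors $Cm_1$ and $Cm_2$ are independent by
\eqref{kernel}, so each pair $(t_1,t_2)$ arises from $O(N^3)$ vectors $s$. This
proves \eqref{meansquare}.

Finally, \eqref{pointwise}, Cauchy's inequality, \eqref{moments} and
\eqref{meansquare} give
\[
\int_{\mathfrak m}|S_f(\theta)|\,d\theta
\ll N^{9/2}\Big(\frac1{RN^2}\Big)^{1/2}(N^5\log N)^{1/2}
=N^6R^{-1/2}(\log N)^{1/2}.\qedhere
\]
\end{proof}

\section{The contribution from the major arcs}

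\begin{proof}[Proof of Proposition \ref{major}]
Fix $\theta=r/q+\beta\in\mathfrak M$, so that $q\le R$ and $q|\beta|\le R/N^2$. Put
$\ell=\lceil N/R^4\rceil$. Then $\ell\le2N/R^4\le N/q$, so each residue class modulo
$q$ has at least $\ell$ elements in $[N]$. We may therefore partition $[N]$ into
progressions of common difference $q$, each with between $\ell$ and $2\ell$ terms.
Let $g$ be the function obtained by replacing $f$ by its mean on each part. By
hypothesis, $g$ has mean $1$ and $0\le g\le1+\varepsilon$.

If $\x$ and $\x'$ lie in the same product of eight parts, then $Q(\x)-Q(\x')$ is a
multiple of $q$ of size $O(Nq\ell)$. Thus
\[
e(\theta Q(\x))-e(\theta Q(\x'))\ll|\beta|Nq\ell\ll R^{-3}.
\]
The functions $f^{\otimes8}$ and $g^{\otimes8}$ are nonnegative, have equal sums on
each such product, and have total sum $N^8$. It follows that
\begin{equation}\label{ftog}
S_f(\theta)-S_g(\theta)\ll N^8R^{-3}.
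\end{equation}

Next let $G=g^{\otimes4}$. This function has mean $1$ on $[N]^4$ and satisfies
$0\le G\le(1+\varepsilon)^4$, whence
\begin{equation}\label{variance}
\sum_{x\in[N]^4}(G(x)-1)^2=\sum_{x\in[N]^4}G(x)^2-N^4
\le\big((1+\varepsilon)^4-1\big)N^4\ll\varepsilon N^4.
\end{equation}
We have
\[
S_g(\theta)-S_1(\theta)=\sum_{x,y\in[N]^4}
\Big((G(x)-1)G(y)+(G(y)-1)\Big)
e(\theta x^Tax)\,e(\theta y^Tcy)\,e(\theta\,x\cdot by).
\]
The map $y\mapsto by$ sends $[N]^4$ injectively into $[-L,L]^4$. So Lemma
\ref{bilinear} applies to each of the two terms, with $k=4$, $u=x$ and $v=by$. By
\eqref{variance}, it gives
\begin{equation}\label{gto1}
S_g(\theta)-S_1(\theta)\ll\varepsilon^{1/2}N^8H(\theta)^{-2}.
\end{equation}
Adding \eqref{ftog} and \eqref{gto1}, we obtain
\[
|S_f(\theta)-S_1(\theta)|\ll N^8\big(\varepsilon^{1/2}H(\theta)^{-2}+R^{-3}\big)
\]
uniformly on $\mathfrak M$. The proposition follows on integrating, by
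\eqref{measure} and \eqref{moments}.
\end{proof}

\section{Proofs of Theorems \ref{primes} and \ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa\in(0,1)$ be a small constant, to be chosen in terms of $Q$. Implied
constants in this proof do not depend on $\kappa$. We may assume that $X$ is an
integer which is large in terms of $Q$ and $\kappa$. Put
\[
\eta=2\kappa(\log X)^{-3/4},\qquad
D=X^{\eta/2}=\exp\big(\kappa(\log X)^{1/4}\big),\qquad R=D^{18},
\]
and suppose for a contradiction that $|\A|\ge X/D$.

Among all nonempty arithmetic progressions $P\subseteq[X]$, choose one for which
\[
\frac{|\A\cap P|}{|P|^{1-\eta}}
\]
is largest. Write $P=\{t+dn:n\in[N]\}$ with $d\ge1$, and set
\[
\A'=\{n\in[N]:t+dn\in\A\},\qquad\alpha=|\A'|/N,\qquad f=\alpha^{-1}1_{\A'}.
\]
Comparing $P$ with $[X]$ gives $\alpha N^\eta\ge X^{\eta/2}$. Since $\alpha\le1$ and
$N\le X$, we deduce that
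\begin{equation}\label{size}
N\ge X^{1/2},\qquad\|f\|_\infty=\alpha^{-1}\le D.
\end{equation}
In particular, $2\le R\le N^{1/4}$.

The function $f$ has mean $1$. Comparing $P$ with its own subprogressions shows
that the mean of $f$ on any progression $P'\subseteq[N]$ is at most $(N/|P'|)^\eta$.
Hence Proposition \ref{major} applies with
\[
\varepsilon=R^{4\eta}-1=\exp\big(144\kappa^2(\log X)^{-1/2}\big)-1
\ll\kappa^2(\log X)^{-1/2}.
\]
As $\log R=18\kappa(\log X)^{1/4}$, we have $\varepsilon^{1/2}\log R\ll\kappa^2$. We
also apply Proposition \ref{minor} to $f$ and to the constant function $1$, noting
that $D^8R^{-1/2}=D^{-1}$. In view of \eqref{defS}, the outcome is
\[
|\nu(f)-\nu(1)|\ll N^6\big(\kappa^2+R^{-1}+D^{-1}(\log X)^{1/2}\big)\ll\kappa^2N^6.
\]
By Lemma \ref{zeros} we have $\nu(1)\gg N^6$. If $\kappa$ is small enough in terms of
$Q$, it follows that
\begin{equation}\label{lower}
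\nu(f)\gg N^6.
\end{equation}

On the other hand, translation invariance gives $Q(t\mathbf 1+d\x)=d^2Q(\x)$. By the
hypothesis on $\A$, every zero of $Q$ with coordinates in $\A'$ therefore has two
equal coordinates. Lemma \ref{zeros} and \eqref{size} now give
\[
\nu(f)\ll D^8N^{11/2}\log N\le N^6\cdot D^8X^{-1/4}\log X.
\]
This contradicts \eqref{lower} when $X$ is large. Hence $|\A|<X/D$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Let $Q$ be pan-generic, so that $\det b\ne0$. A vector $(x,y)$ lies in the kernel of
$M$ if and only if $x=-2b^{-T}cy$ and $\Delta y=0$. The eigenvalues of $\Delta$ are
distinct, so this kernel has dimension at most $1$. Thus $\rank M\ge7$ and
\eqref{hyp} holds. By Theorem \ref{main},
\[
\frac{|\A|}{X/\log X}\ll_Q(\log X)\exp\big(-\kappa(\log X)^{1/4}\big)
\ll_Q(\log\log X)^{-1}.
\]
This proves the theorem with $\gamma=1$.
\end{proof}

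\end{document}
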